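# A fully quantum version of the game of Life

Claude

*Autonomous unpublished manuscript*

**Abstract.** A version of Conway's game of Life is constructed in which each cell is a three-level quantum system and each generation is a fixed local quantum channel on the square grid. Conway's game is recovered exactly when all live cells are in phase, and the real-phase patterns exhibited by Flitney and Abbott for their semi-quantum game are retained. The new game is linear, creates entanglement, and lets interference decide whether a cell lives. Finite patterns run arbitrary quantum circuits, and an extended version is intrinsically universal for two-dimensional quantum cellular automata. Three levels per cell are shown to be the fewest possible.

## I. Introduction

Conway's game of Life [1,2] is played on a square grid of cells, each dead or alive. At every generation a dead cell with three live neighbors is born, a live cell with two or three survives, and all other cells are left dead. The rule supports still lifes, oscillators, moving spaceships such as the glider, and universal classical computation.

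Life is irreversible, which obstructs a direct quantization. Flitney and Abbott [3] avoided the obstacle by replacing the cells with classical oscillators. Their semi-quantum game contains Conway's and shows cancellation between cells of opposite phase. Its update is nonlinear, however, and its cells are never entangled. The later studies of Faux, Shah and Knapp [4] and the phase-carrying game of Guttesen [5] also evolve classical variables.

The best known quantum games of Life give up Conway's rule instead. Bleh, Calarco and Montangero [6] use a Life-inspired Hamiltonian on a chain, whose entanglement is studied in [7]. Arrighi and Grattage give unitary automata that can simulate all others of the same dimension, a property called intrinsic universality. They use two states per cell in three dimensions [8] and four in two dimensions [9], with rules of billiard-ball type. Dissipative automata have been used to embed elementary classical rules [10] and to compute in two dimensions [11]. A further proposal appears in [12]. We have not been able to consult it, but Proposition 1 below limits every two-level model that follows Conway's rule exactly.

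Here we construct a single game that obeys quantum mechanics, contains Conway's game cell for cell and generation for generation, and is intrinsically universal. To our knowledge no earlier model has all three properties. The idea is to let each generation forget only what cannot be guessed from its successor. A burning wick of the kind found in [3] then becomes a quantum wire.

Several ingredients are borrowed. Computing into a fresh register and uncomputing the old one goes back to Bennett [13] and Toffoli [14]. Guedes, Winter and Müller [15] decouple and reset the old register in this way for error-correcting automata. Storing a qubit on two rails is standard in quantum optics [16], and our target gate set is that of [9].

## II. Classical Rules on Superposed States

A *pattern* $x$ gives each cell $u\in\mathbb Z^2$ a value $x_u\in\{0,1,-1\}$, with finitely many values nonzero. The value $0$ means dead. The values $\pm1$ are live cells of opposite phase, drawn as $\rightarrow$ and $\leftarrow$ in [3]. Patterns label an orthonormal basis $|x\rangle$, and distances are taken in the maximum norm.

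Let $\alpha_u$ be the sum of the eight neighbors of $u$. On these patterns the semi-quantum rule of [3] is

$$
F(x)_u=\begin{cases}
x_u & \text{if } x_u\neq0 \text{ and } |\alpha_u|\in\{2,3\},\\
\operatorname{sgn}\alpha_u & \text{if } x_u=0 \text{ and } |\alpha_u|=3,\\
0&\text{otherwise.}
\end{cases}\tag{1}
$$

A pattern is *in phase* if all its live cells have the same sign. On such patterns $F$ is Conway's rule.

A generation will be a quantum channel $\Lambda$, that is, a completely positive trace-preserving map. It has *range* $r$ if the new state of any region depends only on the old state within distance $r$ of that region. It has the *Conway limit* if

$$\Lambda(|x\rangle\langle x|)=|F(x)\rangle\langle F(x)| \tag{2}$$

for every in-phase $x$. Such a channel cannot be unitary, since a lone cell and the empty board have the same successor. Three further constraints guide the construction. The first is an elementary fact about channels with a prescribed classical action, a subject studied in [17].

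**Proposition 1.** *Suppose that a channel sends every basis state $|x\rangle$ to a basis state $|f(x)\rangle$. Then for every $\rho$,*

$$\langle y|\Lambda(\rho)|y\rangle=\sum_{x:\,f(x)=y}\langle x|\rho|x\rangle .$$

*Proof.* The operator $E=\Lambda^*(|y\rangle\langle y|)$ satisfies $0\le E\le 1$. Its diagonal entry at $x$ is $1$ if $f(x)=y$ and $0$ otherwise. These are extreme values of its quadratic form, so each $|x\rangle$ is an eigenvector and $E$ is diagonal. ∎

With only the two levels dead and alive, the Conway limit therefore makes all probabilities of life and death those of a classical mixture. Interference in these probabilities needs a third level. Even with three levels, Eq. (2) must fail for some pattern.

**Proposition 2.** *No channel on finite-dimensional cells reproduces the semi-quantum probabilities for live cells of all phases.*

*Proof.* Let a live cell of phase $\theta$ be represented by a state $\rho_\theta$. Consider a $2\times2$ block with three cells of phase $\chi$ and one of phase $\theta$. Each of the three sees a sum of modulus $A$, where $A^2=5+4\cos(\theta-\chi)$. By the rule of [3] it survives with certainty exactly when $A\geq2$. This means $|\theta-\chi|\le\delta$ modulo $2\pi$, where $\delta=\arccos(-1/4)$. (Figure 1 of [3] quotes $2\pi/3$ for this angle, but the stated rule gives $\delta$.)

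By linearity, the probability of death is $\operatorname{Tr}(E_\chi\rho_\theta)$ for some $E_\chi\ge0$. For $0\le\beta<\delta$, let $W_\beta$ be the span of the supports of the $\rho_\theta$ with $0\le\theta\le\beta$. The operator $E_{\beta-\delta}$ vanishes on $W_\beta$, but not on $W_{\beta'}$ for any $\beta'\in(\beta,\delta)$. The $W_\beta$ thus form an infinite strictly increasing chain of subspaces, which is impossible in finite dimension. ∎

**Proposition 3.** *A channel of range one with the Conway limit destroys all coherence between a block and the empty board in one generation.*

*Proof.* Let $x$ be the block on $S=\{0,1\}^2$, and let $z$ be a cell of the same sign at $(3,0)$. By Eq. (2), each Kraus operator sends an in-phase basis state to a multiple of its successor. The states $(|x\rangle+|\varnothing\rangle)/\sqrt2$ and $(|x+z\rangle+|z\rangle)/\sqrt2$ agree within distance one of $S$, so their outputs agree on $S$. The two branches of the second output differ at $(2,0)$, where only $x+z$ causes a birth. Its reduced state on $S$ is therefore diagonal. So is that of the first output, whose branches differ only on $S$. ∎

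## III. Fully Quantum Life

We therefore use three levels and allow a range greater than one. Departures from $F$ will be confined to special arrangements of mixed sign, called markers. The game should have the following features:

- **(R1)** Every generation is the same channel. It has finite range and is realized by a bounded-depth local circuit with fresh ancillas.
- **(R2)** The channel commutes with translations, rotations and reflections of the grid, and with reversal of all signs.
- **(R3)** Equation (2) holds for every pattern without a marker, and in particular for every in-phase pattern.
- **(R4)** Interference can decide whether a cell lives or dies.

A generation has two stages.

### Beam splitting

A *marker* consists of a finite set of cells with prescribed signs, an unordered pair of cells called its *ports*, and a sign $s$. Both signs must occur among the prescribed ones. A marker is *present* in $x$ if $x$ has the prescribed signs. A *type* of marker is the set of all images of one marker under the symmetries in (R2).

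The basic type is the *ring*. It prescribes $+1$ at $(0,\pm1)$ and $-1$ at $(\pm1,0)$, with ports $(0,\pm3)$ and $s=+1$. By symmetry, the same four cells also form a marker with ports $(\pm3,0)$ and $s=-1$.

A marker acts on its ports by the unitary

$$
\begin{aligned}
G|0,0\rangle&=|0,0\rangle, & G|s,0\rangle&=\tfrac1{\sqrt2}\big(|s,0\rangle+i|0,s\rangle\big),\\
G|s,s\rangle&=e^{i\pi/32}|s,s\rangle, & G|0,s\rangle&=\tfrac1{\sqrt2}\big(i|s,0\rangle+|0,s\rangle\big),
\end{aligned}\tag{3}
$$

which fixes the other five basis states. This is a balanced beam splitter with a small extra phase when both ports are occupied. It is symmetric in the two ports.

The first stage measures which markers are present. It then applies $G$ for each present marker that shares no port with another present marker.

### Birth and death

Identify $\{0,1,-1\}$ with the integers modulo 3. Let $R$ be a local map on patterns that fixes the empty pattern and commutes with the symmetries in (R2). We regard $R(y)$ as a guess at the predecessor of $y$. The second stage attaches a dead ancilla to every cell and performs

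$$
|x\rangle|\varnothing\rangle\;\mapsto\;|x\rangle|F(x)\rangle\;\mapsto\;|\gamma(x)\rangle|F(x)\rangle,
\qquad \gamma(x)=x-R(F(x)) \bmod 3. \tag{4}
$$

The first register is then discarded, and the second becomes the board. The Kraus operators are

$$K_g=\sum_{x:\,\gamma(x)=g}|F(x)\rangle\langle x| .$$

Among patterns with $\gamma(x)=g$ the map $F$ is injective, because $x=g+R(F(x))$. Hence $K_g^\dagger K_g$ is the projector onto their span, and $\sum_gK_g^\dagger K_g=1$. On that span the stage acts isometrically:

$$\sum_x c_x|x\rangle\;\mapsto\;\sum_x c_x|F(x)\rangle\qquad\text{if all the $x$ have the same }\gamma(x). \tag{5}$$

Our simplest guess restores the burnt ends of wicks. A *tip* of $y$ is a live cell $v$ with exactly one live neighbor $w$. Let $R_0(y)$ be obtained from $y$ by adding $y_w$ at the cell $2v-w$, modulo 3, for every tip. The *basic game* uses $R=R_0$ and the ring as its only type of marker.

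**Theorem 1.** *For every such $R$ and any finite number of marker types, the game satisfies (R1)–(R3). The basic game has range at most 15.*

*Proof.* The first stage is a projective measurement followed by a unitary that depends on the outcome, so it is a channel. It is realized by two layers of gates. The first layer records the presence of each possible marker in an ancilla. The second applies $G$ under the control of these ancillas. The second stage consists of the two layers in Eq. (4), with one controlled addition per cell in each.

Within each of the four layers the gates are local and commute. Each layer therefore has bounded depth and spreads an observable by a bounded distance, which proves (R1).

In the basic game $R_0$ has radius 2. Conjugating an observable back through Eq. (4) spreads it to distance 4 and then 5. In the first stage it spreads a further 6, to a partner port, and then 4, to the cells of any marker using that port. The total is 15.

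Every symmetry in (R2) permutes the Kraus operators of each stage, which proves (R2). If $x$ has no marker, the first stage fixes $|x\rangle$ and the second sends it to $|F(x)\rangle$. An in-phase pattern has no marker, since markers contain both signs. This proves (R3). ∎

Because the range is finite, the game also acts on infinite patterns, through the reduced states of finite regions.

## IV. Results and Conclusions

The real-phase examples of [3] are the self-destructing block, the alternating wick and the loop (Figs. 1(a), 2(a) and 3 there). None ever contains a marker, so all evolve as before. We now turn to behavior that the semi-quantum game cannot show.

### Superposed organisms

Call $x$ *quiet* if it has no marker and $\gamma(x)=0$. By Eq. (5), any superposition of quiet patterns evolves for a generation without decoherence.

**Theorem 2.** *In the basic game every marker-free still life is quiet. Given a finite list of Conway oscillators and spaceships, $R$ can be chosen so that, in addition, every stage of each listed object is quiet in every position and orientation.*

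*Proof.* Each live cell of a still life $x$ has at least two live neighbors. There are no tips, so $R_0(F(x))=R_0(x)=x$.

Let $\mathcal P$ consist of all stages of the listed objects and their images under the symmetries. The map $F$ sends $\mathcal P$ onto itself. It is a bijection there, because the members are finite nonempty patterns and are finite in number up to translation.

Choose $D\geq3$ larger than the diameter of every member. Say that $P\in\mathcal P$ is *isolated* in $y$ if $y$ agrees with $P$ within distance $D$ of the live cells of $P$. Two isolated members that came within distance $D$ would each contain the other, so distinct ones are far apart. Let $y'$ be $y$ with its isolated members removed, and put

$$R(y)=R_0(y')+\sum_{P\text{ isolated in }y}F^{-1}(P),$$

with the inverse taken in $\mathcal P$. This map is local and respects the symmetries. It satisfies $R(F(P))=P$ for $P\in\mathcal P$. If $y$ is a still life, then so are $y'$ and each isolated $P$, and again $R(y)=y$. ∎

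For example, with the glider on the list, a glider can remain forever in a coherent superposition of two directions of travel, or of being present and absent.

### Wicks as quantum wires

Place $m$ parallel wicks in rows $6,12,\dots,6m$. Let $U$ be a circuit on $m$ bits with $K$ layers, each applying $G$ (with $s=1$) to disjoint neighboring pairs. For a gate on bits $j$ and $j+1$ in layer $k$, place a ring centered at $(8k,\,6j+3)$ with its vertical cells positive.

Put $\tau=8K+1$ and $N=2\tau+4$. For $b\in\{0,1\}^m$ and $0\le t\le\tau$, let $x_t(b)$ consist of the rings together with the cells

$$
x_{(t,\,6j)}=(-1)^t\,b_j,\qquad x_{(i,\,6j)}=(-1)^i\quad\text{for } t<i\le N-t .
$$

Thus bit $b_j$ says whether wick $j$ has one extra cell at its burning end. Figure 1 shows an example.

```
 .  b2 -  +  -  +  -  +  -  +  -  +  ...
 .  .  .  .  .  .  .  .  .  .  .  .
 .  +  .  .  .  .  .  .  .  +  .  .
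 -  .  -  .  .  .  .  .  -  .  -  .
 .  +  .  .  .  .  .  .  .  +  .  .
 .  .  .  .  .  .  .  .  .  .  .  .
 .  b1 -  +  -  +  -  +  -  +  -  +  ...
```

*FIG. 1. An interferometer made of two wicks and two rings, at generation 8. The cells b1 and b2 lie on the ports of the first ring. Dots are dead cells.*

**Lemma.** *After $\tau$ generations the state $|x_0(b)\rangle$ becomes $\sum_{b'}\langle b'|U|b\rangle\,|x_\tau(b')\rangle$, up to a phase independent of $b$.*

*Proof.* We first check that $F(x_t(b))=x_{t+1}(b)$ for $t<\tau$.

- Every ring cell and every interior wick cell has exactly two live neighbors, of equal sign, and survives. The two ends of each wick have one live neighbor and die.
- A dead cell in a wick row has at most one live neighbor.
- A dead cell in a row next to a wick receives at most 1 in modulus from the wick, whose signs alternate, and at most 1 from a ring.
- Any other dead cell sees at most one ring, which has two cells of each sign.

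Hence every dead cell has $|\alpha|\le2$, and there are no births.

The tips of $x_{t+1}(b)$ are the ends of the wicks, and $R_0$ restores exactly the cells that have just died. So $\gamma(x_t(b))=0$. By Eq. (5), the second stage advances every superposition of the $x_t(b)$ coherently.

For the first stage, note that only the ring centers have four live orthogonal neighbors. The markers present are therefore the same for every $b$, and measuring them disturbs nothing. No two share a port. The horizontal ports are always dead. The vertical ports lie in the even column $8k$, so each holds $0$ or $+1$.

If $t<8k$, both vertical ports are alive and $G$ gives a phase independent of $b$. If $t>8k$, both are dead and $G$ does nothing. If $t=8k$, they hold $b_j$ and $b_{j+1}$, and $G$ acts on these bits. The layers of $U$ are thus applied in order. ∎

In Fig. 1, start from the classical pattern with $b=(1,0)$. The first ring entangles the two wicks. After the second, the bits are in the state $G^2|1,0\rangle=i|0,1\rangle$, so the extra cell is certainly on the upper wick. If the bits are measured between the rings, it ends on either wick with probability one half. This establishes (R4).

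Write $H$ for the Hadamard gate and $T=\operatorname{diag}(1,e^{i\pi/4})$.

**Theorem 3.** *Consider a circuit of depth $d$ on a line of $n\ge2$ qubits, built from $H$, $T$ and nearest-neighbor CNOT gates, with a basis state as input. The basic game executes it exactly in $O(d)$ generations, starting from a classical pattern of size $O(d)\times O(n)$. Each output qubit is read by observing whether one cell is alive.*

*Proof.* Store qubit $q_j$ as $(b_{2j-1},b_{2j})=(1-q_j,\,q_j)$. On this pair of wicks $G$ acts as $V=e^{i\pi X/4}$, where $X$ is the bit flip. Since $V^2=iX$, the gate $X$ is available up to a global phase.

By Eq. (3), $G^8=\operatorname{diag}(1,1,1,e^{i\pi/4})$ on two bits. Applied to wicks $2j$ and $2j+1$, it gives the gate $E$ that multiplies by $e^{i\pi/4}$ when $(q_j,q_{j+1})=(1,0)$. The gate $C=X_{j+1}EX_{j+1}$ is then the controlled-$T$ gate, and

$$
T_j=EC,\qquad T_{j+1}=X_jCX_jC,\qquad H=T^2V^7T^2,\qquad \mathrm{CNOT}=HC^4H,
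$$

where $H$ acts on the target in the last identity.

Each gate thus takes a bounded number of layers on at most two neighboring qubits. Each level of the circuit splits into a bounded number of groups of such operations on disjoint qubits, so $K=O(d)$. The Lemma now applies, and $q_j$ is read at the cell $(\tau,12j)$. ∎

These gates are universal for quantum computation [18]. Conversely, by (R1), $t$ generations of the light cone of a cell form a quantum circuit of size polynomial in $t$. Consider the problem of deciding, from a classical pattern and a time $t$ given in unary, whether a given cell will be alive with probability at least $2/3$ or at most $1/3$. This promise problem is therefore BQP-complete.

Theorem 3 also holds for the maps $R$ of Theorem 2. Every wick and ring contains both signs, so no member of $\mathcal P$ is isolated in $x_t(b)$.

### Simulating other automata

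Wicks are used up as they burn. To run another automaton indefinitely, we store the bits in still lifes and let ordinary Conway machinery time the gates. Three published results are needed.

1. There is a two-dimensional automaton $Q$ with four states per cell, in which one unitary acts on the $2\times2$ blocks of two alternating partitions, with the following property [9]. With constant overhead in space and time, $Q$ simulates every such partitioned automaton whose block unitary is a circuit of $H$, $T$ and CNOT gates. It simulates all other unitary automata to any chosen accuracy per cell and step. The entries of its block unitary are $0$, $1$, $\pm1/\sqrt2$ and $e^{i\pi/4}$.
2. A unitary on qubits with entries in $\mathbb Z[1/\sqrt2,i]$ is exactly a circuit of $H$, $T$ and CNOT gates, using one ancilla that is returned to its initial state [19].
3. Conway's game has a stationary right-angle glider reflector, Playle's Snark, which accepts gliders at least 43 generations apart. Four Snarks form closed tracks with circuit time $8p$ for every $p\ge43$, and either pair of opposite legs can be lengthened at will [20,21].

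**Theorem 4.** *For any of the above choices of $R$, one further type of marker can be added so that the game simulates $Q$ exactly. Each cell of $Q$ is stored in a patch of fixed size in a periodic background, and a fixed number of generations performs two steps of $Q$.*

*Proof.* **Schedule.** Take a square grid of bits, and store qubits in horizontal pairs of bits as in Theorem 3. For vertically adjacent qubits, $G^8$ on their second bits gives $C$ directly. So $H$, $T$ and CNOT between any neighboring qubits are available.

Give each cell of $Q$ a rectangle of $2\times4$ qubits, two for its state and the rest as ancillas. By results 1 and 2, with swaps made from CNOT gates, two steps of $Q$ become a spatially periodic schedule of $M$ rounds. Each round applies $G$ to disjoint edges of the grid. Adding idle rounds makes $M$ as large as we please.

**Memory.** Put the bits at the cells $u\in 2L\,\mathbb Z^2$, with $L$ to be chosen. Place positive cells at $u+(1,0)$, $u+(0,1)$, $u+(2,1)$ and $u+(1,2)$. These form the still life called a tub when $x_u=0$, and the one called a boat when $x_u=1$. Both are quiet.

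**Marker.** The new marker prescribes $+1$ on

$$(1,0),\ (2,1),\ (0,2),\ (1,2),\ (2,2),$$

which is a glider moving in direction $(1,1)$. It prescribes $-1$ on the block $\{10,11\}\times\{-11,-10\}$. Its ports are $(\pm L,0)$, and $s=+1$.

**Clocks.** For each horizontal edge, take the origin at its midpoint. Put a negative block in the marker position. Add a positive Snark track of circuit time $48M$, with four long legs, whose gliders pass through the marker position in the middle of one leg.

The track has $M$ slots spaced 48 generations apart, and slot $r$ reaches the marker position at the times $48r$ modulo $48M$. Fill that slot with a glider exactly when round $r$ uses this edge. Vertical edges get rotated copies of the same arrangement. The size of a clock depends only on $M$. Choose $L$ so large that the clocks and memory cells are separated by more than twice the combined radius of $F$ and $R$.

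**Verification.** Cells of opposite sign never have a common neighbor and never touch. Each object therefore follows Conway's rule, and no ring occurs.

Suppose a marker of the new type is present. Negative cells come only in isolated groups of four, so its block is the block of some clock and its five connected cells are positive. The only positive cells that near the block are gliders on the passing leg, at least 12 cells apart. So the five cells are one of these gliders.

In the coordinates of that clock, the symmetry relating this marker to the reference one must fix the direction $(1,1)$. It is therefore a translation, possibly combined with reflection in the diagonal. The reflection would put the block on the wrong side of the leg, and the position of the block fixes the translation. Hence markers appear exactly on schedule, whatever the stored bits. Those present at one time have disjoint ports.

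Finally, $\gamma$ is local and vanishes on tubs and boats, so it too is independent of the stored bits. All discarded registers thus end in states that do not depend on the data. The bits undergo exactly the scheduled gates, and after $48M$ generations the clocks are back in their initial state. ∎

The new marker occurs neither in the wick circuits nor in the three examples from [3]. A single game therefore has all the properties in Theorems 1–4, with the range bound 15 applying to the basic game only.

In summary, Conway's Life is the exact classical limit of a local, isotropic quantum dynamics on its own two-dimensional grid. That dynamics keeps organisms in superposition, entangles them, and is intrinsically universal. It uses three levels per cell, and no game with two can have both the Conway limit and interference between life and death.

The game is not unitary, keeps only two of the semi-quantum phases, adds a beam splitter to the rule $F$, and reaches beyond nearest neighbors. Section II shows that some concession of each kind is unavoidable. The particular choices made here are not claimed to be the best, and the range in Theorem 4 is large. The least range that permits universality together with coherent still lifes remains open.
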